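\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\title{A short proof of Yi's bounds for Tuza's conjecture via a single exchange lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tuza conjectured that the triangles of a graph $G$ can all be met by
$2\nu(G)$ edges, where $\nu(G)$ is the largest number of edge-disjoint
triangles. Yi showed that $\frac{63}{22}\nu(G)$ edges suffice, by way of
the bound $\tau(\cF)\le(1+\sqrt3)\nu(\cF)$ for 2-colorable triangle
families $\cF$. We derive both results, with smaller constants, from one
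exchange lemma. Using it once gives $\frac83$ for 2-colorable families,
and using it twice gives $\frac{20}{7}$ for all graphs. The proof is
self-contained and needs no induction.
\end{abstract}

\maketitle

\section{Introduction}

For a finite simple graph $G$, let $\nu(G)$ be the largest number of
edge-disjoint triangles and $\tau(G)$ the smallest number of edges meeting
every triangle. Tuza \cite{Tuza81} conjectured that $\tau(G)\le2\nu(G)$.
This is known for planar graphs \cite{Tuza90} and graphs of treewidth at
most six \cite{BFG}, among others, but is open in general.

Haxell \cite{Haxell} lowered the obvious constant $3$ to $\frac{66}{23}$.
Yi \cite{Yi} proved by induction that 2-colorable triangle families satisfy
$\tau\le(1+\sqrt3)\nu$. Combined with Haxell's four lemmas, this gave the
general constant $\frac{63}{22}$, or more precisely
$\frac{162+4\sqrt3}{59}\approx2.8632$. Wang \cite{Wang} obtained
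$\frac{165}{59}$ by refining Haxell's construction. Vuong \cite{Vuong} has
since reached $\frac83$ by a much longer argument, using page replacements
and a covering lemma for marked packings, among other tools.

Our aim is a simpler proof of Yi's two results. Earlier proofs keep track
of several auxiliary packings and balance their sizes at the end. We
instead show, once and for all, that the triangles attached to a suitable
packing by a single edge can be covered by $2(3\nu-\tau)$ edges. The bound
for 2-colorable families is then immediate, and the general bound takes two
short counts, with $\nu$, $\tau$ and just one further parameter.

Several ingredients are borrowed. The exchange inside a $K_4$ minus an
edge, the second packing that favors triangles with two edges in the first,
and the outline of both transversals in Section~\ref{sec:general} are
Haxell's. Covering a 2-colorable family by the blue edges of a packing is
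Yi's idea. Wang distinguishes shared edges according to whether they lie in
a further triangle, and obtains the constant $\frac83$ for the family of
\emph{all} triangles with exactly one red edge. Paying only half for the
new edges in the bipartition step also appears in \cite{Wang}. What we add
to these arguments is Lemma~\ref{lem}, which needs no coloring and holds
for every subfamily, so that it can be reused unchanged at each step.

\section{One lemma and the bound for 2-colorable families}

We regard a triangle as a set of three edges, so \emph{meet}, \emph{avoid}
and \emph{disjoint} always refer to edges. Let $\cF$ be a family of
triangles in a graph. A subfamily is \emph{independent} if its members are
pairwise disjoint, and a \emph{transversal} is an edge set meeting every
member of $\cF$. Write $\nu(\cF)$ for the largest size of an independent
subfamily and $\tau(\cF)$ for the smallest size of a transversal.
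Following \cite{Yi}, call $\cF$ \emph{2-colorable} if some red--blue
coloring of the edges gives each member exactly one red edge.

\begin{thm}\label{thm:colored}
Every 2-colorable triangle family $\cF$ satisfies
$\tau(\cF)\le\frac83\nu(\cF)$.
\end{thm}

Since $\frac83<1+\sqrt3$, this contains \cite[Theorem 1]{Yi}. For a family
$\cB$, let $E(\cB)$ be the union of its members. A triangle has \emph{type}
$(\cB,i)$ if exactly $i$ of its edges lie in $E(\cB)$.

\begin{lem}\label{lem}
Let $\cA\subseteq\cF$ be triangle families. Among the independent
subfamilies of $\cF$ that have $\nu(\cA)$ members in $\cA$, let $\cB$ be a
largest one. Then the type $(\cB,1)$ triangles in $\cA$ have a transversal
of size at most $2\bigl(3\nu(\cF)-\tau(\cF)\bigr)$.
\end{lem}

\begin{proof}
By the choice of $\cB$, no independent subfamily of $\cF$ is larger than
$\cB$ and has at least as many members in $\cA$.

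Let $\cA_1$ consist of the type $(\cB,1)$ triangles in $\cA$, and let
$\{S_1,\dots,S_s\}$ be a maximal independent subfamily of $\cA_1$. Write
$S_i=u_iv_iy_i$, where $u_iv_i$ lies in the member $T_i=u_iv_ix_i$ of
$\cB$. The $T_i$ are distinct, since if $T_i=T_j$ with $i\ne j$ we could
replace this triangle by $S_i$ and $S_j$. Hence the sets $S_i\cup T_i$ are
pairwise disjoint.

Let $O$ be the set of the $2s$ edges $u_iy_i,v_iy_i$. Call $i$ \emph{open}
if some $S_i'\in\cA_1$ contains $u_iv_i$ and avoids $O$, and let $t$ be the
number of open indices. By maximality, a member of $\cA_1$ that avoids $O$
contains some $u_iv_i$, and then $i$ is open. So $O$ and the edges $u_iv_i$
with $i$ open form a transversal of $\cA_1$ of size $2s+t$. It therefore
suffices to show that
\begin{equation}\label{eq:saving}
 s+t\le3\nu(\cF)-\tau(\cF).
\end{equation}

Form an edge set $C$ as follows. Take all edges of the members of $\cB$
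other than $T_1,\dots,T_s$, take every $u_iv_i$, and take $x_iy_i$ whenever
it is an edge and $i$ is not open. Then
\[
 |C|\le3(|\cB|-s)+s+(s-t)\le3\nu(\cF)-s-t,
\]
so \eqref{eq:saving} follows if $C$ is a transversal of $\cF$.

Suppose that $Z\in\cF$ avoids $C$. For each $i$ we choose a triangle
disjoint from $Z$ to stand in the place of $T_i$. If $Z$ avoids $T_i$ or
$S_i$, choose one that it avoids. Otherwise $Z$ contains one of
$u_ix_i,v_ix_i$ and one of $u_iy_i,v_iy_i$, so it is $u_ix_iy_i$ or
$v_ix_iy_i$. As $Z$ avoids $C$, the index $i$ is open, and we choose
$S_i'=u_iv_iz$. The edges $u_iz,v_iz$ lie outside $E(\cB)\cup O$, so
$z\notin\{x_i,y_i\}$ and $Z$ avoids $S_i'$.

In this second case two of the three edges of $Z$ lie in $S_i\cup T_i$, so
it occurs for at most one $i$. Thus the chosen triangles, the other members
of $\cB$, and $Z$ form an independent family of size $|\cB|+1$. Members of
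$\cB$ were replaced only by members of $\cA$, so this contradicts the
choice of $\cB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colored}]
Apply Lemma~\ref{lem} with $\cA=\cF$, so that $\cB$ is a maximum
independent subfamily. A member of $\cF$ that avoids the $2\nu(\cF)$ blue
edges of $E(\cB)$ meets $E(\cB)$ in its red edge alone, and so has type
$(\cB,1)$. Hence $\tau(\cF)\le2\nu(\cF)+2\bigl(3\nu(\cF)-\tau(\cF)\bigr)$,
that is, $3\tau(\cF)\le8\nu(\cF)$.
\end{proof}

\section{The general bound}\label{sec:general}

Since $\frac{20}{7}\approx2.8571$ is less than both $\frac{63}{22}$ and
$\frac{162+4\sqrt3}{59}$, the next theorem contains
\cite[Corollary 1]{Yi} and its sharper form.

\begin{thm}\label{thm:general}
Every graph $G$ satisfies $\tau(G)\le\frac{20}{7}\nu(G)$.
\end{thm}

\begin{proof}
Let $\cF$ be the family of all triangles of $G$, and put $\nu=\nu(G)$,
$\tau=\tau(G)$ and $d=3\nu-\tau$. Lemma~\ref{lem} with $\cA=\cF$ gives a
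maximum independent family $\cB$ and a set $X$ of at most $2d$ edges such
that every triangle avoiding $X$ has type $(\cB,2)$ or $(\cB,3)$.

Now let $\cA$ be the family of type $(\cB,2)$ triangles, and put
$k=\nu(\cA)$. Lemma~\ref{lem} gives an independent family $\cB'$ and a set
$Y$ of at most $2d$ edges meeting all type $(\cB',1)$ triangles in $\cA$.
Put $\cM=\cB'\cap\cA$, so that $|\cM|=k$. By the choice of $\cB'$, every
triangle meets $E(\cB')$ and every member of $\cA$ meets $E(\cM)$.

A triangle avoiding $X\cup Y$ either has three edges in $E(\cB)$ and at
least one in $E(\cB')$, or has two edges in $E(\cB)$ and at least two in
$E(\cB')$. In both cases it meets $E(\cB)\cap E(\cB')$. This set has at
most $3\nu-k$ edges, since each member of $\cM$ has an edge outside
$E(\cB)$. Therefore
\begin{equation}\label{eq:first}
 \tau\le4d+3\nu-k.
\end{equation}

Next, delete $X$ and the $2k$ edges of $E(\cB)\cap E(\cM)$. A surviving
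triangle either has all its edges in $E(\cB)$, or has two edges there and
meets $E(\cM)$ in the third. So it lies in the symmetric difference of
$E(\cB)$ and $E(\cM)$, which has $3\nu-k$ edges. Any graph can be made
bipartite by deleting at most half of its edges, as a random bipartition
of the vertices shows. Hence $\tau\le2d+2k+\frac12(3\nu-k)$, that is,
\begin{equation}\label{eq:second}
 2\tau\le4d+3\nu+3k.
\end{equation}

Adding three times \eqref{eq:first} to \eqref{eq:second} gives
$5\tau\le12\nu+16d=60\nu-16\tau$, so $\tau\le\frac{20}{7}\nu$.
\end{proof}

Although Yi's bounds do not require it, a little more bookkeeping improves
the constant. In the first use of Lemma~\ref{lem} we have $X=O\cup L$,
where $L\subseteq E(\cB)$, $|O|=2s$, $|L|=t\le s$ and $s+t\le d$. Every
triangle avoiding $L$ has at least two edges in $W=E(\cB)\cup O$, so the
proof can be run with $L$ and $W$ in place of $X$ and $E(\cB)$. Then
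\eqref{eq:first} becomes $\tau\le t+2d+3\nu-k$. For \eqref{eq:second}, we
delete $D=L\cup(W\cap E(\cM))$ and at most half of the other edges of
$U=W\cup E(\cM)$, which gives $2\tau\le|U|+|D|\le3\nu+2s+t+3k$. The same
weights now yield $5\tau\le12\nu+6d+2s+4t\le12\nu+9d$, that is,
$\tau\le\frac{39}{14}\nu$. This is below Wang's $\frac{165}{59}$, though
still above Vuong's $\frac83$.

\section*{Disclosure of AI use}
This note, including its proofs, was written by the AI model Claude.

\end{document}
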